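\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\KK{\mathbb K}
\newcommand\pp{\mathfrak p}
\newcommand\qq{\mathfrak q}
\newcommand\PP{\mathfrak P}
\newcommand\LL{\mathcal L}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\tr{tr}

\title{Hochschild homology and cohomology of elliptic and PI regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hochschild and cyclic homology of every three-dimensional Artin--Schelter regular algebra that is finite over its centre or whose point scheme is a smooth curve. For the quadratic and cubic Sklyanin algebras we obtain closed formulas, in homology and in cohomology, which hold for every translation of the curve, including those of finite order. The main tool is a theorem of Hochschild--Kostant--Rosenberg type for homologically homogeneous orders of arbitrary dimension. It describes their two highest Hochschild homology spaces by differential forms, and their outer derivations by logarithmic vector fields on the centre.
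\end{abstract}

\textbf{2020 Mathematics Subject Classification: 16E40, 16E65, 16S38, 16H10.}

\textbf{Keywords:} Artin--Schelter regular algebra, Sklyanin algebra, order, Hochschild homology.

\section{Introduction}

The regular algebras of dimension three, introduced by M. Artin and W. Schelter in \cite{AS}, are the coordinate rings of noncommutative projective planes and quadrics. Those generated in degree one were classified by M. Artin, J. Tate and M. Van den Bergh \cite{ATV1} in terms of their point scheme $E$ and an automorphism $\sigma$ of $E$.

Throughout, $\KK$ is an algebraically closed field of characteristic zero. The central examples are the algebras of type A. The quadratic ones have generators $x,y,z$ and relations
\begin{equation}\label{quad}
ayz+bzy+cx^2,\qquad azx+bxz+cy^2,\qquad axy+byx+cz^2,
\end{equation}
and the cubic ones have generators $x,y$ and relations
\begin{equation}\label{cub}
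ay^2x+byxy+axy^2+cx^3,\qquad ax^2y+bxyx+ayx^2+cy^3.
\end{equation}
We call them \emph{Sklyanin algebras} when they are regular and $E$ is a smooth curve. In this case $\sigma$ is a translation. For $c=0$ and $a\neq0$, the relations \eqref{cub} define the homogeneous Calabi--Yau down-up algebras.

The Hochschild homology of Sklyanin algebras with \emph{generic} parameters was computed by M. Van den Bergh \cite{V1} in the quadratic case and by N. Marconnet \cite{Ma} in the cubic case; see also \cite{EG}, and \cite{TP} for dimension four. These computations rest on a comparison with Poisson homology. They do not say which parameters are generic, and their conclusions fail when $\sigma$ has finite order. For finite order, the centre of the quadratic algebras was found in \cite{AST,ST} and its Poisson geometry was studied in \cite{WWY}. Some families with singular point scheme have been treated one at a time, among them skew polynomial rings \cite{Wa}, the algebras of \cite{BP}, and the generic and Calabi--Yau homogeneous down-up algebras, due to S. Chouhy, E. Herscovich and A. Solotar \cite{CHS}.

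In this article we determine the Hochschild and cyclic homology of the following two classes of regular algebras of dimension three.
\begin{itemize}
\item[(P)] \emph{PI algebras.} These are the regular algebras that are finite over their centre. There is no restriction on their type, on their point scheme or on the degrees of their generators.
\item[(E)] \emph{Elliptic algebras.} These are the regular algebras generated in degree one whose point scheme is a smooth curve.
\end{itemize}
For (P) there is a single formula, in terms of the centre and the ramification of the algebra. An algebra in (E) either belongs to (P) or is a Sklyanin algebra with $\sigma$ of infinite order (see \cite[4.13]{ATV1} and \cite[Theorem 7.1]{ATV2}). For all Sklyanin algebras we give explicit Hilbert series. They show that the generic answer holds exactly when $\sigma$ has infinite order.

From \cite{HS,CHS} we take the idea of using theorems of T. Goodwillie and K. Igusa to recover the whole homology from two of its pieces. The pieces used in \cite{CHS} are $HH_0$ and $HH_3$, which are found by explicit calculation. We use $HH_2$ and $HH_3$, because these admit a geometric description that needs no presentation of the algebra and is valid in every dimension. A depth argument reduces this description to codimension two, where the structure theorem of I. Reiten and M. Van den Bergh \cite{RV} applies. In dimension two, the relation between orders, orbifolds and Hochschild cohomology was studied in \cite{FIOS}.

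Two things are left open. We do not treat algebras outside (P) and (E), such as the generic down-up algebras. For algebras in (P) that are not Calabi--Yau we obtain all the homology, but only $HH^0$ and $HH^1$ in cohomology.

Section \ref{sec:main} fixes the notation and states the results. Section \ref{sec:orders} deals with orders of arbitrary dimension, and Section \ref{sec:three} derives the formulas for (P). Section \ref{sec:skl} is devoted to Sklyanin algebras.

\section{Main results}\label{sec:main}

A \emph{regular order} of dimension $d\geq2$ will be a prime $\KK$-algebra $A$ such that
\begin{itemize}
\item $A$ is a finite module over its centre $Z$, which is a finitely generated $\KK$-algebra, and
\item every simple $A$-module has projective dimension $d$.
\end{itemize}
These are the prime affine homologically homogeneous algebras of \cite{BH,SV}. Every noetherian PI Artin--Schelter regular algebra of dimension $d\geq 2$ is a regular order \cite{SZ}. The variety $Y=\Spec Z$ is normal of dimension $d$.

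Let $D\subset Y$ be a prime divisor, with ideal $\pp$ and function field $\kappa(\pp)$. The centre $K_\pp$ of $A_\pp/\rad A_\pp$ is a finite product of finite extensions of $\kappa(\pp)$. We say that $D$ is \emph{ramified} if $K_\pp\neq\kappa(\pp)$. Only finitely many divisors are ramified. Let $\widetilde D$ be the normalization of $D$ in $K_\pp$.

For a normal affine variety $X$, denote by $\Omega^{[i]}(X)$ the module of regular $i$-forms on its smooth locus. Let $\Omega^{[d-1]}(\widetilde D)_0$ be the submodule of forms on $\widetilde D$ whose trace to $\Omega^{d-1}_{\kappa(\pp)}$ vanishes.

\begin{theorem}\label{thm:orders}
Let $A$ be a regular order of dimension $d$.
\begin{enumerate}[i)]
\item There are isomorphisms of $Z$-modules
\[
HH_d(A)\cong\Omega^{[d]}(Y),\qquad
HH_{d-1}(A)\cong\Omega^{[d-1]}(Y)\oplus\bigoplus_{D\text{ ramified}}\Omega^{[d-1]}(\widetilde D)_0 .
\]
\item Restriction to the centre is an isomorphism from $HH^1(A)$ onto the module of derivations of $Z$ that preserve the ideal of every ramified divisor.
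\item If $A$ is Calabi--Yau, no divisor is ramified. Hence every derivation of $Z$ extends to $A$, uniquely up to an inner derivation.
\end{enumerate}
If $A$ is graded, all these isomorphisms preserve the grading.
\end{theorem}

We write $V(t)$ for the Hilbert series of a graded vector space $V$, and $\overline{HC}_\bullet$ for reduced cyclic homology. For a connected graded algebra $A$, put
\[
\chi(t)=\sum_{j\geq1}\frac{\varphi(j)}{j}\log A(t^j),
\]
where $\varphi$ is Euler's function. If $A(t)=\prod_i(1-t^{a_i})^{-1}$, then $\chi(t)=\sum_i t^{a_i}/(1-t^{a_i})$.

\begin{theorem}\label{thm:PI}
Let $A$ belong to (P). Define
\[
h_3=\Omega^{[3]}(Y)(t),\qquad h_2=\Omega^{[2]}(Y)(t)+\sum_{D\text{ ramified}}\Omega^{[2]}(\widetilde D)_0(t).
\]
The Hilbert series of the Hochschild homology spaces are
\begin{align*}
&HH_0(A)(t)=1+\chi+h_2-2h_3, &&HH_1(A)(t)=\chi+2h_2-3h_3,\\
&HH_2(A)(t)=h_2, &&HH_3(A)(t)=h_3.
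\end{align*}
The spaces $\overline{HC}_0(A)$, $\overline{HC}_1(A)$ and $\overline{HC}_2(A)$ have Hilbert series $\chi+h_2-2h_3$, $h_2-h_3$ and $h_3$. All higher spaces vanish.
\end{theorem}

For instance, let $A=\KK_q[x,y][z]$ with $q$ a root of unity of order $s>1$. Then $Z=\KK[x^s,y^s,z]$ and there are two ramified divisors. The divisor $x^s=0$ contributes to $HH_2(A)$ the forms $y^{i-1}z^{j-1}dy\wedge dz$ with $i,j\geq1$ and $s\nmid i$.

For a Sklyanin algebra, let $r$ be the number of generators and put
\[
\begin{array}{llll}
r=3,& e=3,&\mu(t)=(1+t)^3&\text{in the quadratic case},\\
r=2,& e=4,&\mu(t)=(1+t+t^2)^2&\text{in the cubic case}.
\end{array}
\]

\begin{theorem}\label{thm:skl}
Let $A$ be a Sklyanin algebra and let $s$ be the order of $\sigma$. If $s=\infty$, put $\zeta=m=1$. Otherwise put $u=t^s$ and
\[
\zeta=1+\frac{ru}{(1-u)^2},\qquad
m=\begin{cases}
\mu(u)&\text{if }\gcd(s,e)=1,\\
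(1+u)^2&\text{if $e=4$ and $s\equiv2\pmod 4$},\\
1+u&\text{if $e$ divides $s$}.
\end{cases}
\]
Then
\begin{align*}
&HH_0(A)(t)=\frac{\mu(t)+\zeta-m}{1-t^e},
&&HH_1(A)(t)=\frac{\mu(t)-1+t^e\zeta+2(\zeta-m)}{1-t^e},\\
&HH_2(A)(t)=\frac{t^e(2\zeta-1)+\zeta-m}{1-t^e},
&&HH_3(A)(t)=\frac{t^e\zeta}{1-t^e},
\end{align*}
and $HH^i(A)(t)=t^{-e}HH_{3-i}(A)(t)$ for all $i$.
\end{theorem}

The cyclic homology of Sklyanin algebras follows by Lemma \ref{lem:igusa}. We also note that, for finite $s$, the kernel of the reduced trace $A/[A,A]\to Z$ has Hilbert series $(\mu(t)-m)/(1-t^e)$. It is finite dimensional precisely when $s$ is prime to $e$.

\section{Hochschild homology and derivations of regular orders}\label{sec:orders}

In this section $A$ is a regular order of dimension $d$. We use the following facts from \cite[Theorem 1.1 and Section 2]{SV}.
\begin{itemize}
\item $Z$ is normal and has rational singularities.
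\item $A$ is a maximal Cohen--Macaulay $Z$-module, and it is hereditary at the primes of height one. In particular it is a tame order.
\item The bimodule $\omega_A=\Hom_Z(A,\omega_Z)$ is invertible, and $\omega_A[d]$ is the rigid dualizing complex of $A$.
\end{itemize}
By Van den Bergh's duality \cite{V2}, there are thus isomorphisms of $Z$-modules
\begin{equation}\label{eq:duality}
HH_{d-i}(A)\cong H^i(A,\omega_A).
\end{equation}

\begin{lemma}\label{lem:depth}
The $Z$-modules $HH^1(A)$, $HH_{d-1}(A)$ and $HH_d(A)$ are finitely generated, and have depth at least $2$ at every prime of height at least $3$.
\end{lemma}

\begin{proof}
Let $M$ be $A$ or $\omega_A$. Choose a resolution $P_\bullet$ of $A$ by finitely generated free bimodules, with $P_0=A\otimes A$. The complex $C=\Hom_{A^e}(P_\bullet,M)$ is $Z$-linear. Its terms are finite sums of copies of $M$, hence maximal Cohen--Macaulay.

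We claim that $H^0(C)$ is a direct summand of $C^0=M$. Let $\tr:A\to Z$ be the reduced trace, rescaled so that $\tr(1)=1$. For $M=A$ it is the required retraction. For $M=\omega_A$, the module $H^0(C)$ consists of the maps $\psi:A\to\omega_Z$ that vanish on commutators. As $\omega_Z$ is torsion free, these are the maps $a\mapsto\tr(a)\psi(1)$. So $\psi\mapsto\tr(-)\psi(1)$ is a retraction.

Write $C^0=H^0(C)\oplus C'$. Both summands are maximal Cohen--Macaulay, and there is an exact sequence
\[
0\to C'\to\ker(C^1\to C^2)\to H^1(C)\to0.
\]
At a prime of height at least $3$, the first term has depth at least $3$. The second has depth at least $2$, being a kernel of a map between modules of depth at least $2$. Hence $H^1(C)$ has depth at least $2$. The lemma follows from \eqref{eq:duality}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\qq$ be a prime of $Z$ of height two and let $R$ be the strict henselization of $Z_\qq$. Then $A\otimes_ZR$ is Morita equivalent over $R$ to a crossed product
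\[
\Gamma=S*_cG=\bigoplus_{\gamma\in G}Sv_\gamma .
\]
Here $S$ is a regular local ring, $G$ is a finite group acting faithfully on $S$ and trivially on its residue field, $S^G=R$, and $c$ is a $2$-cocycle with values in $\KK^\times$.
\end{lemma}

\begin{proof}
Choose elements of $Z$ whose residues form a transcendence basis of $\kappa(\qq)$, and let $\mathbb F$ be an algebraic closure of the field they generate. Then $R$ is the henselization of a normal surface over $\mathbb F$ at a closed point, and $A\otimes_ZR$ is a tame order of global dimension two.

By \cite[Chapter 5]{RV}, a tame order of global dimension two over a complete normal local domain, with algebraically closed coefficient field $\mathbb F$ of characteristic zero, is Morita equivalent to $\mathbb F[[x,y]]*_cG$ for a finite subgroup $G$ of $GL_2(\mathbb F)$. The values of $c$ may be taken to be roots of unity. The finite algebra, the action of $G$ and the Morita context are described by finitely many polynomial equations over $R$. They therefore descend from the completion to $R$ by Artin approximation \cite{Ar}. A global form of this statement is proved in \cite{FIOS}.
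\end{proof}

We now define the maps that will give the isomorphisms of Theorem \ref{thm:orders}. Let $\Sigma$ be a semisimple algebra, finite over its centre $K$. Splitting $\Sigma$ over a Galois extension and using Morita invariance gives the \emph{reduced trace} isomorphism $HH_i(\Sigma)\cong\Omega^i_K$ (see \cite{CW}). It is compatible with Morita equivalences and with \'etale base change. If $L\subset\Sigma$ is a maximal commutative semisimple subalgebra, the composition
\begin{equation}\label{eq:trace}
\Omega^i_L=HH_i(L)\to HH_i(\Sigma)\cong\Omega^i_K
\end{equation}
is the trace of $L$ over $K$. Indeed, after splitting, $L$ becomes the algebra of diagonal matrices.

Applying the reduced trace to the ring of fractions of $A$ and to $A_\pp/\rad A_\pp$, we obtain $Z$-linear maps
\[
\Theta:HH_i(A)\to\Omega^i_{\operatorname{Frac}Z},\qquad
\Theta_D:HH_{d-1}(A)\to\Omega^{d-1}_{K_\pp}.
\]
The space $\Omega^{d-1}_{K_\pp}$ is the direct sum of $\Omega^{d-1}_{\kappa(\pp)}$ and the forms of trace zero. Let $\Theta_D^0$ be the second component of $\Theta_D$.

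\begin{proposition}\label{prop:codim2}
After localizing at any prime $\qq$ of height two, the maps $\Theta$ and $(\Theta,(\Theta_D^0)_D)$ are isomorphisms onto the modules of Theorem \ref{thm:orders} i), and the restriction map is an isomorphism onto the module of Theorem \ref{thm:orders} ii).
\end{proposition}

\begin{proof}
Hochschild homology and cohomology commute with \'etale base change over the centre, because the diagonal of an \'etale extension is open and closed (cf.\ \cite{WG}). So do normalization, forms and derivations. All the maps involved are Morita invariant. By faithful flatness we may therefore replace $A$ by the algebra $\Gamma$ of Lemma \ref{lem:local}. The ring $S$ is a limit of smooth $\KK$-algebras of dimension $d$ with \'etale transition maps, and $G$ acts linearly in suitable coordinates.

\emph{Step 1: the homology of $\Gamma$.} Let $S_\gamma$ be the coordinate ring of the fixed locus of $\gamma$. Since $|G|$ is invertible, the Hochschild (co)homology of $\Gamma$ is the $G$-invariant part of the (co)homology of $S$ with coefficients in $\Gamma$. The Koszul complex gives the usual formulas (cf.\ \cite{CGW})
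\begin{equation}\label{eq:sectors}
HH_i(\Gamma)=\Big(\bigoplus_{\gamma\in G}\Omega^i_{S_\gamma}v_\gamma\Big)^G,\qquad HH^1(\Gamma)=\Der(S)^G .
\end{equation}
For the second one, note that if $\gamma\neq1$, then $H^1(S,Sv_\gamma)$ is nonzero only when $\gamma$ is a reflection. In that case $\gamma$ acts on it by its nontrivial eigenvalue on the normal line. In the first formula, only $\gamma=1$ contributes for $i=d$, and only $\gamma=1$ and the reflections contribute for $i=d-1$.

We shall use two standard facts about a finite group acting generically freely on a regular ring. The invariant forms are the forms that are regular on the smooth locus of the quotient. The invariant derivations are the derivations of the quotient that preserve the branch divisors. All these modules are reflexive, so both facts can be checked in codimension one, where the quotient map is $x\mapsto x^n$.

\emph{Step 2: the map $\Theta$.} It kills the summands with $\gamma\neq1$, since they are torsion. By \eqref{eq:trace} with $L=\operatorname{Frac}S$, it is a nonzero multiple of the identity on the summand $(\Omega^i_S)^G=\Omega^{[i]}(\Spec R)$.

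\emph{Step 3: the maps $\Theta_D$.} Let $D$ be given by a prime $\pp$ of $R$, and let $\PP$ be a prime of $S$ over $\pp$. Denote by $N$ the stabilizer of $\PP$ and by $I$ its inertia group. The group $I$ is cyclic and central in $N$. Its nontrivial elements are exactly the reflections $\gamma$ with $S_\gamma=S/\PP$. The span $\KK_cI$ of the $v_\gamma$ with $\gamma\in I$ is a commutative semisimple algebra of dimension $|I|$.

The algebra $\Gamma_\pp/\rad\Gamma_\pp$ is Morita equivalent to $\Sigma=\kappa(\PP)*_cN$. The centralizer of $\kappa(\PP)$ in $\Sigma$ is $L=\kappa(\PP)\otimes\KK_cI$, a maximal commutative subalgebra. So the centre of $\Sigma$ is $K_\pp=L^{N/I}$, which has degree $|I|$ over $\kappa(\pp)$. Thus the ramified divisors are the branch divisors of $S$ over $R$. Together with \eqref{eq:sectors}, this proves the assertion about $HH^1$.

The variety $\widetilde D$ is the quotient of $\Spec(S/\PP\otimes\KK_cI)$ by $N/I$. The trace of $v_\gamma$ on $\KK_cI$ is zero for $\gamma\neq1$. Hence
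\begin{equation}\label{eq:Dforms}
\Omega^{[d-1]}(\widetilde D)_0=\Big(\bigoplus_{1\neq\gamma\in I}\Omega^{d-1}_{S/\PP}\,v_\gamma\Big)^N .
\end{equation}
The right-hand side is the part of \eqref{eq:sectors} that comes from the reflections whose fixed divisor lies over $D$.

For $\gamma\in I$, the class $\eta v_\gamma$ is mapped to $HH_{d-1}(\Sigma)$ through the element $\eta|_{\PP}\,v_\gamma$ of $\Omega^{d-1}_L$. By \eqref{eq:trace}, its reduced trace is the sum of its conjugates under $N/I$. It follows that $\Theta_D$ is a nonzero multiple of the identity on \eqref{eq:Dforms}, and that it maps the summand $\gamma=1$ into $\Omega^{d-1}_{\kappa(\pp)}$. It kills the remaining summands, which are supported on other divisors.

So $(\Theta,(\Theta^0_D)_D)$ is diagonal with respect to the decomposition \eqref{eq:sectors}, and is an isomorphism on each summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orders}]
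Membership in the target modules is a condition in codimension one on $Y$ or on $\widetilde D$. Hence it is a condition at primes of $Z$ of height at most two. By Proposition \ref{prop:codim2}, our maps take values in the stated targets, and their kernels and cokernels are supported in codimension at least $3$.

The sources have depth at least $2$ at all primes of height at least $3$, by Lemma \ref{lem:depth}. So do the targets, being sums of direct summands of reflexive modules on $Y$ or on $\widetilde D$. At a minimal prime of its support the kernel would have depth zero, so it vanishes. The cokernel then has depth at least one at these primes, so it vanishes too. This proves i) and ii). The maps are canonical, so they respect a grading on $A$.

If $A$ is Calabi--Yau, then $HH_{d-1}(A)\cong HH^1(A)$, which is torsion free by ii). By i), a ramified divisor would give a nonzero torsion summand. This proves iii).
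\end{proof}

\section{Hochschild and cyclic homology in dimension three}\label{sec:three}

The next lemma is a rearrangement of the identities used in \cite[Section 3]{CHS}.

\begin{lemma}\label{lem:igusa}
Let $A$ be an Artin--Schelter regular algebra of dimension three, and write $h_i=HH_i(A)(t)$. Then
\[
h_0=1+\chi+h_2-2h_3,\qquad h_1=\chi+2h_2-3h_3 .
\]
The spaces $\overline{HC}_0(A)$, $\overline{HC}_1(A)$ and $\overline{HC}_2(A)$ have Hilbert series $h_0-1$, $h_2-h_3$ and $h_3$, and $\overline{HC}_i(A)=0$ for $i\geq3$.
\end{lemma}

\begin{proof}
For a connected graded algebra in characteristic zero, Goodwillie's theorem \cite{Go} gives exact sequences
\[
0\to\overline{HC}_{i-1}(A)\to\overline{HH}_i(A)\to\overline{HC}_i(A)\to0 .
\]
As $HH_i(A)=0$ for $i\geq4$, they yield the statements about cyclic homology, together with the identity $h_1=(h_0-1)+(h_2-h_3)$. Igusa's theorem \cite[Theorem 3.5]{Ig} states that $\sum_i(-1)^i\overline{HC}_i(A)(t)=\chi(t)$. This determines $h_0$, and hence $h_1$.
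\end{proof}

Theorem \ref{thm:PI} follows from Theorem \ref{thm:orders} and Lemma \ref{lem:igusa}.

\section{Hochschild homology and cohomology of Sklyanin algebras}\label{sec:skl}

Let $A$ be a Sklyanin algebra. Its relations are the cyclic derivatives of a potential of degree $e$, and $A$ is Calabi--Yau, so that
\begin{equation}\label{eq:CY}
HH_{3-i}(A)(t)=t^eHH^i(A)(t).
\end{equation}
By \cite{AS,ATV1,ATV2}, $A$ is a noetherian domain with Hilbert series $\prod_i(1-t^{a_i})^{-1}$, where $(a_1,a_2,a_3)$ is $(1,1,1)$ or $(1,1,2)$. It has a central element $g$ of degree $e$ such that
\[
B=A/gA=\bigoplus_{n\geq0}H^0(E,\LL_n),\qquad \LL_n=\LL\otimes\sigma^*\LL\otimes\dots\otimes(\sigma^{n-1})^*\LL .
\]
Here $\LL$ is a base point free line bundle of degree $r$, and the product of $b\in B_n$ and $b'$ is $b\otimes(\sigma^n)^*b'$. The graded ring of fractions of $B$ is $Q=\KK(E)[\tau^{\pm1};\sigma]$. For every $n\in\mathbb Z$, its component $Q_n$ is the space of rational sections of a line bundle $\LL_n$ of degree $rn$.

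A direct calculation gives $\mu(t)=(1-t^e)\chi(t)+1-2t^e$. By Lemma \ref{lem:igusa} and \eqref{eq:CY}, Theorem \ref{thm:skl} is therefore equivalent to the two identities
\begin{equation}\label{eq:goal}
HH^0(A)(t)=\frac{\zeta}{1-t^e},\qquad HH^1(A)(t)=\frac{2\zeta-1+t^{-e}(\zeta-m)}{1-t^e}.
\end{equation}
Denote by $\varepsilon$ the Euler derivation, which multiplies $A_n$ by $n$.

\begin{proposition}\label{prop:infinite}
If $s=\infty$, then $HH^0(A)=\KK[g]$, and $HH^1(A)$ is a free $\KK[g]$-module with basis $\varepsilon$.
\end{proposition}

\begin{proof}
The centre of $Q$ is $\KK$. By induction on the degree we recover the known fact that the centre of $A$ is $\KK[g]$. No nonzero element of $\KK[g]\varepsilon$ is inner, since none kills $g$.

Let $\delta$ be a homogeneous derivation of degree $n$. We prove by induction on $n$ that its class lies in $\KK[g]\varepsilon$. If $n<-1$, then $\delta=0$. Otherwise $\delta(g)$ is central of positive degree, and after subtracting an element of $\KK[g]\varepsilon$ we may assume $\delta(g)=0$. Then $\delta$ induces a derivation $\bar\delta$ of $B$, and of $Q$.

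Suppose $n=0$. Then $\bar\delta$ lies in the Lie algebra of the group of graded automorphisms of $B$. This group is affine, so its identity component acts trivially on the elliptic curve $E$. Thus $\bar\delta$ is $\KK(E)$-linear, and it acts on $B_1$ as multiplication by a rational function. That function is constant, because $\bar\delta$ has an eigenvector in $B_1$. As $A_1=B_1$, the derivation $\delta$ is a multiple of $\varepsilon$.

Suppose $n\neq0$. Choose $f\in\KK(E)$ that is not fixed by $\sigma^n$, and let $b\in Q_n$ be the element such that $\bar\delta(f)=[b,f]$. Applying $\partial=\bar\delta-[b,-]$ to $ff'=f'f$ shows that $\partial$ kills every $f'\in\KK(E)$. Applying it to $\tau f'=\sigma(f')\tau$ then shows that $\partial(\tau)\in Q_{n+1}$ commutes with $\KK(E)$ as $\tau$ does. This forces $\partial(\tau)=0$. So $\bar\delta=[b,-]$.

For each $x\in B_1$, the section
\[
[b,x]=b\otimes(\sigma^n)^*x-x\otimes\sigma^*b
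\]
is regular. If $b$ has a pole at a point $p$, choose $x$ not vanishing at $\sigma^n(p)$. Then $b$ must also have a pole at $\sigma(p)$. Since $\sigma$ has no finite orbits, $b$ has no poles. Therefore $b\in B_n$ if $n>0$, and $b=0$ if $n<0$.

Subtracting an inner derivation, we may thus assume $\delta(A)\subseteq gA$. Then $\delta=g\delta'$ for a derivation $\delta'$ of degree $n-e$, and the inductive hypothesis applies.
\end{proof}

From now on $s$ is finite. Then $A$ belongs to (P), and $HH^1(A)\cong\Der(Z)$ by Theorem \ref{thm:orders}. For quadratic algebras, the next lemma is contained in \cite{AST,ST}.

\begin{lemma}\label{lem:centre}
We have $Z=\KK[z_1,z_2,z_3,g]/(F)$, where $z_i$ has degree $sa_i$ and $F$ is homogeneous of degree $se$. The polynomial $\Phi=F(z,0)$ has an isolated singularity and defines the cone over an elliptic curve. Moreover, $Z(t)=\zeta/(1-t^e)$.
\end{lemma}

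\begin{proof}
The centre of $Q$ is $\KK(E)^\sigma[\tau^{\pm s}]$. The bundle $\LL_s$ is the pull-back of the norm $\LL'$ of $\LL$, which has degree $r$ on $E'=E/\langle\sigma\rangle$. Hence
\[
Z(B)=\bigoplus_{j\geq0}H^0(E',\LL'^{\,j}),
\]
with the $j$-th summand in degree $js$. This ring has Hilbert series $\zeta$ and a presentation $\KK[z_1,z_2,z_3]/(\Phi)$ of the stated form.

Multiplication by $g$ is injective on $HH^1(A)\cong\Der(Z)$. The long exact cohomology sequence of $0\to A\to A\to B\to0$ therefore gives $Z/gZ=Z(B)$. Lifting the generators and the relation of $Z(B)$ proves the lemma.
\end{proof}

Write $F_1,F_2,F_3,F_g$ for the partial derivatives of $F$, and define
\[
M=\KK[z_1,z_2,z_3,g]/(F_1,F_2,F_3),\qquad M'=M/\operatorname{Ann}(F_g),\qquad J=M/F_gM .
\]
The sequence $g,F_1,F_2,F_3$ is regular. So $M$ is free over $\KK[g]$, and $M/gM$ is the Milnor algebra of $\Phi$, with Hilbert series $\mu(u)$. The module $M'$ is isomorphic, up to a shift, to $F_gM$, and is thus also free over $\KK[g]$. Let $m'(u)$ be the Hilbert series of $M'/gM'$. It is a polynomial in $u$, since $M'/gM'$ is a quotient of $M/gM$.

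\begin{lemma}\label{lem:der}
The identities \eqref{eq:goal}, and hence the formulas of Theorem \ref{thm:skl}, hold with $m'$ in place of $m$.
\end{lemma}

\begin{proof}
The first identity is in Lemma \ref{lem:centre}. By Euler's relation, $F$ vanishes in $J$. So there is an exact sequence
\[
0\to\Der(Z)\to\bigoplus_{i=1}^3Z(sa_i)\oplus Z(e)\to Z(se)\to J(se)\to0,
\]
in which
\begin{equation}\label{eq:J}
J(t)=\frac{\mu(u)-t^{se-e}m'(u)}{1-t^e}.
\end{equation}
It follows that
\[
(1-t^e)\Der(Z)(t)=\zeta\Big(\sum_iu^{-a_i}-u^{-e}\Big)+u^{-e}\mu(u)+t^{-e}(\zeta-m').
\]
In both the quadratic and the cubic case, the first two terms add up to $2\zeta-1$.
\end{proof}

\begin{proposition}\label{prop:m}
We have $m'=m$.
\end{proposition}

\begin{proof}
We begin with two observations.

First, put $f=F(z,1)$ and $Y_1=\{f=0\}\subset\mathbb A^3$. The action of $\KK^\times$ gives an \'etale surjection $Y_1\times\KK^\times\to Y\setminus\{g=0\}$. Since $Y$ has rational singularities, the surface $Y_1$ has at most rational double points. The algebra $M/(g-1)$ is the coordinate ring of the critical scheme of $f$, and $F_g=sf$ in it. Rational double points are quasi-homogeneous, so $f$ vanishes on the components of the critical scheme that are supported on $Y_1$. It is invertible on the other components. Denote the union of the latter by $X$. Then $M'/(g-1)$ is the coordinate ring of $X$, and
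\begin{equation}\label{eq:length}
m'(1)=\operatorname{length}X=\mu(1)-\nu,
\end{equation}
where $\nu$ is the sum of the Milnor numbers of the singular points of $Y_1$.

Second, let $T$ be the kernel of $\tr:HH_0(A)\to Z$. By Lemma \ref{lem:der},
\begin{equation}\label{eq:T}
T(t)=\frac{\mu(t)-m'(u)}{1-t^e}.
\end{equation}
This series has nonnegative coefficients, and the coefficients of $\mu(t)$ in degrees divisible by $e$ add up to $2$. Therefore:
\begin{equation}\label{eq:bound}
\text{the coefficients of $m'(t^s)$ in degrees divisible by $e$ add up to at most $2$.}
\end{equation}

\emph{Case $\gcd(s,e)=1$.} For degree reasons, $F=\Phi+\lambda g^s$ with $\lambda\in\KK$. We have $\lambda\neq0$, because the cone over an elliptic curve is not a rational singularity. So $F_g$ is not a zero divisor on $M$, and $m'=\mu(u)$.

In the remaining cases, if $A$ is cubic, we complete the square in $z_3$. Then $z_3=0$ in $M$. So in all cases $M'/gM'$ is generated by elements of degree $s$.

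\emph{Case $e\mid s$.} Here $F$ is a form in $z_1,z_2,z_3$ and $h=g^{s/e}$, which has degree $s$. It defines a cubic surface in $\mathbb P^3$, or a quartic surface in $\mathbb P(1,1,2,1)$. This surface is smooth along $h=0$, and its other points form $Y_1$. It is thus a del Pezzo surface of degree $r$ with rational double points.

Its minimal resolution has Picard rank $10-r$. The $\nu$ exceptional curves are linearly independent and orthogonal to the canonical class, so $\nu\leq9-r$. As $\mu(1)=11-r$, equation \eqref{eq:length} gives $m'(1)\geq2$. By \eqref{eq:bound}, $m'(1)=2$, and hence $m'=1+u$.

\emph{Case $e=4$ and $s\equiv2\pmod4$.} Here
\[
f=z_3^2-p(z_1,z_2)-q(z_1,z_2)-\lambda ,
\]
where $p$ is a quartic form with distinct roots, $q$ is a quadratic form and $\lambda\in\KK$. Let $\iota$ be the automorphism that acts in degree $n$ by $(\sqrt{-1})^n$. It fixes $g$ and $z_3$, and changes the signs of $z_1$ and $z_2$.

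We claim that $\lambda=0$. Apply Lemma \ref{lem:local} at a prime of height two. Since no divisor is ramified, $G$ contains no reflections. So if $Z$ is regular at that prime, then $G$ is trivial and $A$ is Azumaya there. Consequently the graded $Z$-module $T$ is supported on the singular locus of $Y$, and so is $J$. That locus meets $g=0$ only at the vertex, so $T$ and $J$ are finitely generated over $\KK[g]$.

By \eqref{eq:T} and \eqref{eq:J}, the traces of $\iota$ on $T/(g-1)T$ and $J/(g-1)J$ are
\[
\mu(\sqrt{-1})-m'(-1)=-1-m'(-1)\qquad\text{and}\qquad \mu(-1)-m'(-1)=1-m'(-1).
\]
They are not both zero. Both modules are supported on the singular points of $Y_1$, so $\iota$ fixes one of these points. The only candidate is the origin, and hence $\lambda=0$. Moreover $q\neq0$, since the singularity at the origin is rational.

The origin does not belong to $X$, so $\iota$ acts freely on $X$. The even and odd coefficients of $m'$ therefore have the same sum, and \eqref{eq:bound} gives $\operatorname{length}X\leq4$.

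For the opposite inequality, consider the rational function $\phi=q^2/p$ on $\mathbb P^1$. Its poles are simple. Let $n\in\{2,3,4\}$ be its degree and $k\geq1$ the number of its distinct zeros. If $n=2$, then $k=2$. By the Riemann--Hurwitz formula, $d\phi$ has $n+k-2\geq2$ zeros, counted with multiplicity, at points where $\phi\neq0,\infty$. In the \'etale coordinates $w=z_2/z_1$ and $\rho=z_1^2$, or the analogous ones near $z_1=0$, we have
\[
p+q=p(1,w)\Big(\rho+\frac{q(1,w)}{2p(1,w)}\Big)^2-\frac{\phi(w)}4 .
\]
So each of these zeros gives two points of $X$, each of length equal to the multiplicity of the zero. We conclude that $\operatorname{length}X=4$.

Finally, in the plane $z_3=0$ the scheme $X$ lies in the finite intersection of two cubic curves. It is therefore not contained in a line, which means that $z_1$ and $z_2$ are linearly independent in $M'/gM'$. Thus $m'=1+2u+u^2$.
\end{proof}

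Theorem \ref{thm:skl} follows from Proposition \ref{prop:infinite}, Lemma \ref{lem:der} and Proposition \ref{prop:m}.

\end{document}
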